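\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Local times and lower envelopes of the stochastic wave equation]
{Sharp moduli of local times and exact lower envelopes for the stochastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a linear system of stochastic wave equations in spatial dimension $N\ge2$, with a Gaussian noise that is fractional or white in time and colored in space. We find the exact order of the local and uniform moduli of continuity of the local times in the set variable, whenever square-integrable local times exist. We also prove a Chung-type law of the iterated logarithm and find the modulus of non-differentiability in space-time, answering a question of C.~Y.~Lee. Both contain a logarithmic factor that is absent when $N=1$, and for the Riesz covariance we compute the constants. The proofs rest on a local nondeterminism estimate in measure and on exact small ball asymptotics for Gaussian free waves.
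\end{abstract}

\maketitle

\section{Introduction}

Solutions of the stochastic wave equation form a natural class of random fields whose fine behavior is governed by light cones. In spatial dimension two or more, a function-valued solution exists only for spatially correlated noise; see \cite{W86,D99} for noise that is white in time and \cite{BT10,CT14} for fractional noise. This paper concerns the system
\begin{equation}\label{SWE}
\partial_t^2u_j=\Delta u_j+\dot W_j\quad\text{on }\R_+\times\R^N,\qquad
u_j(0,\cdot)=\partial_tu_j(0,\cdot)=0,\qquad j=1,\dots,d.
\end{equation}
The $\dot W_j$ are independent centered Gaussian noises with spectral density $|\tau|^{1-2H}h(\xi)$, where $1/2\le H<1$, $h$ is even, and
\begin{equation}\label{h}
c_1|\xi|^{-\beta}\le h(\xi)\le c_2|\xi|^{-\beta},\qquad 0<\beta<N,\quad 0<c_1\le c_2<\infty.
\end{equation}
The Riesz covariance is the case $c_1=c_2$. We assume throughout that the H\"older index
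\[
\alpha=\tfrac12(2H+1-N+\beta)
\]
lies in $(0,1)$, and, except in Remark \ref{rem:N1}, that $N\ge2$.

Extending \cite{LX19}, Lee \cite{L22} established a spherical form of the local nondeterminism (LND) property of Berman \cite{B73} for $u=(u_1,\dots,u_d)$. He deduced that $u$ has a jointly continuous local time $L$ if $\alpha d<1+N$, a condition that is necessary for square-integrability. For the cube $I_r(z)$ of center $z=(t,x)$ and side $2r$, he proved that $\sup_vL(v,I_r(z))$ is at most of order
\begin{equation}\label{Lee1}
r^{1+N-\alpha d}(\log\log(1/r))^{\alpha d}\ \text{ for fixed }z,\qquad
r^{1+N-\alpha d}(\log(1/r))^{\alpha d}\ \text{ uniformly in }z.
\end{equation}
Consequently the oscillation of $u$ on $I_r(z)$ is at least of order
\begin{equation}\label{Lee2}
r^\alpha(\log\log(1/r))^{-\alpha}\ \text{ for fixed }z,\qquad
r^\alpha(\log(1/r))^{-\alpha}\ \text{ uniformly in }z.
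\end{equation}
He noted that restriction to a fixed time improves the exponent $-\alpha$ to $-\alpha/N$, and asked for the sharp envelopes. The first rate in \eqref{Lee2} is known to be sharp for $N=1$, $H=1/2$ and the Riesz covariance \cite{L21}. Chen, Lee and Xia \cite{CLX26} recently studied small balls and Chung-type laws for a large family of equations, in $t$ and in $x$ separately. We know of no sharp result of either kind in the joint variable when $N\ge2$.

We settle both problems. In Theorem \ref{thm:LT} we replace the exponent $\alpha d$ of the logarithms in \eqref{Lee1} by $\alpha d/N$, and we prove matching lower bounds. This includes the range $N\le\alpha d<1+N$, in which there are no square-integrable local times at a fixed time. In Theorem \ref{thm:env} we show that the exact envelopes are
\begin{equation}\label{Theta}
\Theta_1(r)=r^\alpha\frac{(\log\log\log(1/r))^{1/2}}{(\log\log(1/r))^{\alpha/N}},\qquad
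\Theta_2(r)=r^\alpha\frac{(\log\log(1/r))^{1/2}}{(\log(1/r))^{\alpha/N}}.
\end{equation}
Thus neither the fixed-time bound nor the optimal bound on local times gives the right envelope. For the Riesz covariance and for balls in the metric $|t-s|+|x-y|$, we obtain the limiting constants in closed form. We do not identify the constants for cubes or for local times.

The extra factor has a simple explanation. A wave of frequency $R$ has about $R^N$ degrees of freedom in a unit region of space-time, but it takes about $R^{1+N}$ weakly correlated values there. To keep all these values below $\eps$, one must reduce the standard deviation to order $\eps/\sqrt{\log R}$. Theorem \ref{thm:SB} makes this precise. Logarithmic corrections of a different origin occur for the Brownian sheet \cite{T94} and for the wave equation with space-time white noise \cite{M04}. For general small ball theory see \cite{LS01} and the recent characterization, up to constants, in \cite{Mo26}.

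Section 2 collects estimates on the solution and the tools that we quote. Section 3 proves an LND estimate in measure and derives optimal moment bounds for $L$. Section 4 is devoted to small ball probabilities, and Section 5 to the almost sure results.

\section{Preliminaries}

We fix a compact interval $T\subset(0,\infty)\times\R^N$ with nonempty interior and call its smallest time coordinate $t_*$. Constants may depend on $T$, and $r$ is always small enough that the cubes $I_r(z)$, $z\in T$, stay in a fixed slightly larger interval. We write $|E|$ for Lebesgue measure or cardinality, $\omega_N$ for the volume of the unit ball of $\R^N$, and
\[
D_R=\{(t,x):|t|+|x|\le R\},\qquad D=D_1,\qquad \Phi(z,\xi)=x\cdot\xi+t|\xi|.
\]

Let $\widehat\phi(\tau)=\int e^{-is\tau}\phi(s)ds$,
\[
\langle\phi,\psi\rangle_H=\frac1{2\pi}\int\widehat\phi(\tau)\overline{\widehat\psi(\tau)}|\tau|^{1-2H}d\tau,\qquad
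G^\rho_t(s)=\frac{\sin((t-s)\rho)}{\rho}\mathbf 1_{[0,t]}(s).
\]
The solution constructed in \cite{BT10} is the centered Gaussian field with i.i.d.\ components and
\begin{equation}\label{cov}
\E[u_1(t,x)u_1(t',x')]=(2\pi)^{-N}\int_{\R^N}e^{i(x-x')\cdot\xi}\langle G_t^{|\xi|},G_{t'}^{|\xi|}\rangle_H\,h(\xi)\,d\xi .
\end{equation}
This formula fixes the normalization of $h$. Restricting the noise to frequencies $\xi$ in a radial Borel set $\mathcal A$ gives a field $u^{\mathcal A}$. Disjoint sets give independent fields, and $u=u^{\mathcal A}+u^{\mathcal A^c}$.

\begin{lemma}\label{lem:G}
The following hold uniformly for times in a compact interval $[a,b]\subset(0,\infty)$.
\begin{enumerate}
\item[(i)] $\|G^\rho_t\|_H^2\le C(1+\rho)^{-1-2H}$ and $\|G^\rho_t-G^\rho_{t'}\|_H^2\le C|t-t'|^2(1+\rho)^{1-2H}$.
\item[(ii)] For $\rho\ge1$, $\langle G^\rho_t,G^\rho_{t'}\rangle_H=\frac12\rho^{-1-2H}[(t\wedge t')\cos((t-t')\rho)+O(\rho^{-1/2})]$.
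\item[(iii)] For $\rho\ge1$ and any finite complex sum, $\|\sum_jb_jG^\rho_{t^j}\|_H^2\ge c\rho^{-1-2H}|\sum_jb_je^{it^j\rho}|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\ge1$, and let each of $\phi,\psi$ have the form $\rho G_t^\rho$ or $\partial_tG^\rho_t=\cos((t-\cdot)\rho)\mathbf 1_{[0,t]}$. Their Fourier transforms are $O((1+||\tau|-\rho|)^{-1})$. Hence
\[
|\rho^{2H-1}\langle\phi,\psi\rangle_H-\langle\phi,\psi\rangle_{L^2}|
\le C\int\frac{||\tau/\rho|^{1-2H}-1|}{(1+||\tau|-\rho|)^2}d\tau\le C\rho^{-1/2},
\]
as one sees by separating $||\tau|-\rho|\le\rho/2$ from its complement. Computing the $L^2$ product gives (ii), and (i) for $\rho\ge1$ follows by Minkowski's inequality. For $\rho\le1$ use $\|\phi\|_H\le C(\|\phi\|_{L^1}+\|\phi\|_{L^2})$.

For (iii) we adapt the test function argument of \cite{L22}. Take a smooth $\phi\ge0$ of integral one supported in $(0,a)$. Put $F=\sum_jb_jG^\rho_{t^j}$ and $P_\pm=\sum_jb_je^{\pm it^j\rho}$. Then
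\[
2i\rho\int F\phi\, e^{is\rho}ds=P_+-\widehat\phi(-2\rho)P_-,\qquad
2i\rho\int F\phi\, e^{-is\rho}ds=\widehat\phi(2\rho)P_+-P_-.
\]
By Plancherel and Cauchy--Schwarz, both left sides are $O(\rho^{H+1/2}\|F\|_H)$. Since $\sup_{\rho\ge1}|\widehat\phi(\pm2\rho)|<1$, the same is true of $P_+$.
\end{proof}

By part (i), for $z,z'$ near $T$,
\begin{equation}\label{incr}
\E|u^{\mathcal A}(z)-u^{\mathcal A}(z')|^2\le C\int_{\mathcal A}\frac{\min\{1,|z-z'|^2(1+|\xi|)^2\}}{(1+|\xi|)^{1+2H}|\xi|^{\beta}}d\xi\le C|z-z'|^{2\alpha}.
\end{equation}

We call $m$ a \emph{profile} if it is a nonzero real radial function in $C_c^\infty(\R^N\setminus\{0\})$. The kernel $k_m(z)=(2\pi)^{-N}\int e^{i\Phi(z,\xi)}m(\xi)d\xi$ satisfies, for every $A$,
\begin{equation}\label{disp}
|k_m(t,x)|\le C_A(1+|t|)^{-(N-1)/2}(1+||x|-|t||)^{-A}.
\end{equation}
This standard bound follows from the asymptotics of the Fourier transform of the sphere \cite[Ch.~VIII]{St93} and radial integration by parts. We also need the inequality of Strichartz \cite{S77}:
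\begin{equation}\label{Str}
\Big\|\int e^{i\Phi(\cdot,\xi)}g(\xi)d\xi\Big\|_{L^{2(N+1)/(N-1)}(\R^{1+N})}\le C\,\big\||\xi|^{1/2}g\big\|_{L^2}.
\end{equation}

Besides Dudley's entropy bound and Borell's concentration inequality, we use four Gaussian facts. Here $\gamma_n$ is the standard Gaussian measure, $X,X'$ are centered Gaussian vectors, and $K,K'$ are closed symmetric convex sets.
\begin{enumerate}
\item[(G1)] If $\Cov X\ge\Cov X'$, then $\P\{X\in K\}\le\P\{X'\in K\}$ \cite{A55}.
\item[(G2)] $\P\{X\in K\cap K'\}\ge\P\{X\in K\}\P\{X\in K'\}$ \cite{R14}.
\item[(G3)] $\gamma_n(sK)\ge s^n\gamma_n(K)$ for $0<s\le1$, by a change of variables.
\item[(G4)] A random vector $Y$ with density $\varrho$ relative to $\gamma_n$ can be coupled with $G\sim\gamma_n$ so that $\frac12\E|Y-G|^2\le\int\varrho\log\varrho\,d\gamma_n$ \cite{T96}.
\end{enumerate}
The first two extend to continuous fields by approximation.

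Finally, suppose that $\alpha d<1+N$. By \cite[Theorem 4.8]{L22}, $u$ has a jointly continuous local time $L$, so that $|\{z\in I:u(z)\in B\}|=\int_BL(v,I)dv$ for intervals $I$ and Borel sets $B$. Set
\[
L_{z,r}(v)=r^{\alpha d-1-N}L(u(z)+r^\alpha v,I_r(z)).
\]
Integrating the tail estimate of \cite[Lemma 5.2(ii)]{L22} gives $\gamma\in(0,1)$ and $b_0>0$ such that
\begin{equation}\label{LeeH}
\|L_{z,r}(v)-L_{z,r}(v')\|_{L^n(\P)}\le Cn^{b_0}|v-v'|^\gamma
\end{equation}
for all $n\ge1$, $v,v'\in\R^d$, $z\in T$ and small $r$. The values of $\gamma$ and $b_0$ will play no role.

\section{Local nondeterminism in measure}

Instead of bounding the conditional variance at every point, we bound the measure of the set on which it is small. The Hilbert--Schmidt argument that we use comes from the theory of Strichartz estimates for orthonormal systems; see \cite{FS17,BKS23}. The first lemma is proved by the classical frequency splitting for spherical averages.

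\begin{lemma}\label{lem:pair}
Let $m$ be a profile and $0<s<1/(1+N)$. For all $R>0$ and all Borel sets $E$ contained in a cube of side $2R$ in $\R^{1+N}$,
\[
\iint_{E\times E}|k_m(z-z')|^2dz\,dz'\le CR|E|\big(|E|/R^{1+N}\big)^s .
\]
\end{lemma}

\begin{proof}
Let $\mu_t$ be the uniform probability measure on $\{|x|=|t|\}$ and $w(x)=(1+|x|)^{-N-1}$. A unit ball centered on this sphere has $\mu_t$-measure at least $c(1+|t|)^{1-N}$. Hence \eqref{disp} gives $|k_m(t,\cdot)|^2\le C\mu_t*w$.

Let $\phi_\delta$ be a smooth compactly supported mollifier at scale $\delta$. Then $\|\mu_t*\phi_\delta\|_\infty\le C\delta^{-1}|t|^{1-N}$. Since $N\ge2$, the Fourier transform of $\mu_t-\mu_t*\phi_\delta$ is bounded by $C|t\xi|^{-1/2}\min(1,\delta|\xi|)\le C(\delta/|t|)^{1/2}$. For the time sections $E_t$ of $E$, this gives
\[
\langle\mu_{t-t'}*w*\mathbf 1_{E_t},\mathbf 1_{E_{t'}}\rangle
\le \frac{C|E_t||E_{t'}|}{\delta|t-t'|^{N-1}}+C\Big(\frac{\delta}{|t-t'|}\Big)^{1/2}|E_t|^{1/2}|E_{t'}|^{1/2}.
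\]
Integrate over $\tau<|t-t'|\le2\tau$ and put $y=|E|/\tau^{1+N}$. The result is at most $C\tau|E|(y\tau/\delta+(\delta/\tau)^{1/2})$, which is $C\tau|E|y^{1/3}$ for $\delta=\tau y^{2/3}$. It is also at most $C\tau|E|$, because $\mu_t*w$ has bounded mass. As $s<1/3$, it is at most $C\tau|E|y^s$. Now sum over $\tau=2^{-j}R$, $j\ge0$, using $(1+N)s<1$.
\end{proof}

\begin{proposition}\label{prop:LND}
Let $1<p<1+1/N$. For all $n\ge1$, $z^1,\dots,z^n\in T$, $\delta>0$ and all cubes $I\subset T$ of side $2r$,
\[
\big|\{z\in I:\Var(u_1(z)\,|\,u_1(z^1),\dots,u_1(z^n))\le\delta^{2\alpha}\}\big|\le Cr^{1+N}\big(n(\delta/r)^N\big)^p .
\]
\end{proposition}

\begin{proof}
Since $r$ is bounded, we may assume that $\delta$ is small. Fix a profile $\chi$ supported in $\{1\le|\xi|\le2\}$ with $\int\chi^2=(2\pi)^N$. The functions $e_z=(2\pi)^{-N/2}\chi e^{i\Phi(z,\cdot)}$ are unit vectors in $L^2(\R^N)$, and $\langle e_z,e_{z'}\rangle=k_{\chi^2}(z-z')$. For $\rho\ge1$, keep only the frequencies $\rho\le|\xi|\le2\rho$ in \eqref{cov} and apply Lemma \ref{lem:G}(iii). This gives
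\[
\Var(u_1(z)\,|\,u_1(z^1),\dots,u_1(z^n))\ge c_0\rho^{-2\alpha}\big(1-\|Pe_{\rho z}\|^2\big),
\]
where $P$ is the orthogonal projection onto the span of $e_{\rho z^1},\dots,e_{\rho z^n}$.

Choose $\rho$ with $c_0\rho^{-2\alpha}=2\delta^{2\alpha}$. Let $E$ be the dilation by $\rho$ of the set in the statement, and let $R=\rho r$. Then $\|Pe_z\|^2\ge1/2$ on $E$. With $S_E=\int_E\langle\cdot,e_z\rangle e_z\,dz$ we obtain
\[
\frac{|E|^2}4\le(\operatorname{tr}PS_E)^2\le n\|S_E\|_{\rm HS}^2=n\iint_{E\times E}|k_{\chi^2}(z-z')|^2dz\,dz'.
\]
Lemma \ref{lem:pair} with $s=1-1/p$ yields $(|E|/R^{1+N})^{1/p}\le Cn/R^N$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:mom}
Let $\alpha d<1+N$. For $z\in T$, small $r$, $v\in\R^d$ and integers $n\ge1$,
\begin{equation}\label{mom}
\|L_{z,r}(v)\|_{L^n(\P)}\le Cn^{\alpha d/N}.
\end{equation}
Moreover, for all large $n$, uniformly in $z$ and $r$,
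\begin{equation}\label{tail}
\P\Big\{\sup_vL_{z,r}(v)\ge Cn^{\alpha d/N}\Big\}\le e^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $p$ in Proposition \ref{prop:LND} with $Np>\alpha d$, and put $\delta=rn^{-1/N}$. Let $\mathcal V(z')$ be the variance of $u_1(z')$ given at most $n$ values of $u_1$. A dyadic decomposition gives
\[
\int_{I_r(z)}\mathcal V(z')^{-d/2}dz'\le Cr^{1+N}\delta^{-\alpha d}\sum_{i\ge0}2^{i(\alpha d-Np)}\le Cr^{1+N-\alpha d}n^{\alpha d/N}.
\]
Write $L(u(z)+v,I_r(z))$ as a limit of normalized occupation measures of small balls. Fatou's lemma and the formula for the Gaussian density bound its $n$th moment by
\[
\int_{I_r(z)^n}\big[\det\Cov(u_1(z^j)-u_1(z):j\le n)\big]^{-d/2}dz^1\cdots dz^n.
\]
The determinant is at least $\prod_j\Var(u_1(z^j)\,|\,u_1(z),u_1(z^1),\dots,u_1(z^{j-1}))$. Integrating successively in $z^n,\dots,z^1$ proves \eqref{mom}.

For \eqref{tail} we use chaining, as in \cite{E81,X97,L22}. The grid $2^{-j}\Z^d\cap[-n,n]^d$ has at most $(3n2^j)^d$ points. By \eqref{mom} and \eqref{LeeH}, for any $j_0\ge0$,
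\[
\Big\|\sup_{[-n,n]^d}L_{z,r}\Big\|_{L^n(\P)}\le C(3n2^{j_0})^{d/n}n^{\alpha d/N}+Cn^{b_0}\sum_{j>j_0}(3n2^j)^{d/n}2^{-j\gamma}.
\]
For $n\ge2d/\gamma$ and $2^{j_0}\asymp n^{2b_0/\gamma}$, this is at most $Cn^{\alpha d/N}$. Markov's inequality gives \eqref{tail}, with $e^{-2n}$, for the supremum over $[-n,n]^d$. Outside this cube $L_{z,r}$ vanishes, unless $\sup_{I_r(z)}|u-u(z)|\ge nr^\alpha$. By \eqref{incr}, that event has probability at most $e^{-cn^2}$.
\end{proof}

\section{Small ball probabilities}

Put $f(\xi)=|\xi|^{-N-2\alpha}$. Let $U$ be the continuous centered Gaussian field on $\R^{1+N}$ with $d$ i.i.d.\ components and
\begin{equation}\label{U}
\E[U_1(z)U_1(z')]=(2\pi)^{-N}\Re\int(e^{i\Phi(z,\xi)}-1)(e^{-i\Phi(z',\xi)}-1)f(\xi)d\xi .
\end{equation}
It is self-similar of index $\alpha$, and we will see in Section 5 that it describes $u$ at small scales. We first study its band-limited parts.

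For a profile $m$, let $V_m$ be the stationary centered Gaussian field with $d$ i.i.d.\ components of covariance $\Re k_{m^2}$. For $\theta>0$ put
\[
p=\frac1{1+\theta m^2},\qquad J=\frac1{(2\pi)^N}\int\log(1+\theta m^2)\,d\xi,\qquad \sigma^2=\frac1{(2\pi)^N}\int m^2p\,d\xi .
\]

Suppose that $m$ is supported in $\{|\xi|<\pi\}$. Let $g=(g_j)_{j\in\Z^N}$ be complex variables whose real and imaginary parts are all independent and standard normal. By Parseval's identity, a component of $V_m$ has the law of $Sg$, where
\[
S_\Lambda g(t,x)=\Re\sum_{j\in\Lambda}k_m(t,x-j)g_j,\qquad S=S_{\Z^N}.
\]
By \eqref{disp}, for any $\eta,A>0$ and $\rho\ge\max\{1,(1+\eta)R\}$,
\begin{equation}\label{speed}
\sum_{|j|>\rho}\ \sup_{(t,x)\in D_R}|k_m(t,x-j)|\le C_{A,\eta}\,\rho^{-A}.
\end{equation}

For a function $b$ on $[-\pi,\pi]^N$, let $\mathsf C_b$ be the convolution on $\Z^N$ with symbol $b$, and let $\bar b$ be the mean value of $b$. Thus $\overline{1-p}=\theta\sigma^2$. If $b$ is positive and even, the real and imaginary parts of $(\mathsf C_{\sqrt b}\,g)|_\Lambda$ are independent, each with covariance matrix $\mathsf T_\Lambda(b)$, the restriction of $\mathsf C_b$ to the finite set $\Lambda$. We need the classical inequality
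\begin{equation}\label{Toep}
\operatorname{tr}F(\mathsf T_\Lambda(b))\le|\Lambda|\,\overline{F\circ b}\qquad\text{for convex }F.
\end{equation}
Indeed, if $(e_i)$ is an orthonormal eigenbasis, the eigenvalues are the means of $b|\widehat e_i|^2$, and $\sum_i|\widehat e_i|^2=|\Lambda|$. So \eqref{Toep} follows from Jensen's inequality.

The upper bound for small balls uses the following dual form of (G4).

\begin{lemma}\label{lem:dual}
Let $K\subset\R^n$ be closed with $\gamma_n(K)>0$, and let $Z$ be centered Gaussian with invertible covariance $\Sigma$. For any square-integrable random vector $Y$ on the same probability space,
\[
-\log\gamma_n(K)\ge\tfrac12\log\det\Sigma+\tfrac n2-\tfrac12\E|Z-Y|^2-\E\sup_{x\in K}\langle x,Y\rangle .
\]
\end{lemma}

\begin{proof}
Let $X$ have law $\gamma_n(\cdot\,|K)$. The relative entropy of $\Sigma^{1/2}X$ with respect to $\gamma_n$ is
\[
-\log\gamma_n(K)-\tfrac12\log\det\Sigma+\tfrac12\E|\Sigma^{1/2}X|^2-\tfrac12\E|X|^2.
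\]
Apply (G4) to $\Sigma^{1/2}X$ and expand the square. Since $\Sigma^{1/2}G$ has the law of $Z$,
\[
-\log\gamma_n(K)\ge\tfrac12\log\det\Sigma+\tfrac n2-\E\sup_{x\in K}\big(\langle x,Z\rangle-\tfrac12|x|^2\big).
\]
Finally, $\langle x,Z\rangle-\frac12|x|^2\le\langle x,Y\rangle+\frac12|Z-Y|^2$.
\end{proof}

\begin{proposition}\label{prop:V}
Let $m$ be a profile, $\theta>0$, and $Q(R,a)=\P\{\sup_{D_R}|V_m|\le a\sqrt{2\log R}\}$.
\begin{enumerate}
\item[(i)] For every $a>0$, $\limsup_{R\to\infty}R^{-N}\log Q(R,a)\le-d\omega_N(J-\theta a^2)$.
\item[(ii)] For every $a>\sigma$, $\liminf_{R\to\infty}R^{-N}\log Q(R,a)\ge-d\omega_N(J-\theta\sigma^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $m,\theta,R$ by $b^{N/2}m(b\,\cdot),b^{-N}\theta,bR$ preserves the law of the supremum, and also $\sigma$, $R^NJ$ and $R^N\theta$. The change in $\log R$ is absorbed by an arbitrarily small change of $a$. So we may assume that $m$ is supported in the unit ball.

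(i). By independence of the components we may take $d=1$. Fix $0<\eta<1/2$ and set
\begin{gather*}
M=\lfloor R^{1-\eta}\rfloor,\qquad\lambda=a\sqrt{2\log R},\qquad\lambda_0=\sqrt{2(1-2\eta)\log R},\\
\Lambda=\{j\in\Z^N:|j|\le R-3M\},\qquad\Gamma=\{(t,x)\in\Z^{1+N}:1\le t\le M,\ |x|\le R-M\}\subset D_R.
\end{gather*}
Let $K$ be the set of $y\in\mathbb C^\Lambda$ with $|S_\Lambda y|\le\lambda$ on $\Gamma$, and let $n=2|\Lambda|$. By (G1), $Q(R,a)\le\gamma_n(K)$.

Step 1. We choose $Z$ and $Y$ in Lemma \ref{lem:dual}. Put $g'=\mathsf C_{\sqrt p}\,g$ and $V=Sg'$. The field $V$ is stationary with variance $\sigma^2$ and correlation $\varrho=\sigma^{-2}\Re k_{m^2p}$. Let $Z$ be the restriction to $\Lambda$ of
\[
\mathsf C_{1/\sqrt p}\,g=g'+\theta\,\mathsf C_{m^2}g'.
\]
By \eqref{Toep} with $F=-\log$, we have $\frac12\log\det\Sigma\ge|\Lambda|J$. Let $\zeta$ be standard normal and
\[
\Psi(s)=\frac{\operatorname{sgn}(s)\mathbf 1_{\{|s|>\lambda_0\}}}{\E[|\zeta|;|\zeta|>\lambda_0]} .
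\]
Direct integration gives
\begin{equation}\label{Psi}
\E[\zeta\Psi(\zeta)]=1,\quad\E|\Psi(\zeta)|\le\lambda_0^{-1},\quad\E[(\zeta^3-3\zeta)\Psi(\zeta)]=\lambda_0^2-1,\quad\E\Psi(\zeta)^2\le CR^{1-2\eta}.
\end{equation}
Define
\[
Y_j=\frac{2\theta\sigma}M\sum_{(t,x)\in\Gamma}\overline{k_m(t,x-j)}\,\Psi(V(t,x)/\sigma),\qquad j\in\Lambda.
\]
For the real inner product of $\mathbb C^\Lambda$, we have $\langle y,Y\rangle=2\theta\sigma M^{-1}\sum_\Gamma S_\Lambda y\,\Psi(V/\sigma)$. Therefore, with $a'=a(1-2\eta)^{-1/2}$,
\begin{equation}\label{hK}
\E\sup_{y\in K}\langle y,Y\rangle\le\frac{2\theta\sigma|\Gamma|\lambda}{M\lambda_0}=(2\theta\sigma a'+o(1))\,\omega_NR^N.
\end{equation}

Step 2. We claim that
\begin{equation}\label{claim}
\max_{j\in\Lambda}\E|Y_j-\theta(\mathsf C_{m^2}g')_j|^2\to0 .
\end{equation}
We may extend the sum defining $Y_j$ to all $x\in\Z^N$. Indeed, the added terms have $|x-j|>2M$, so they are negligible by \eqref{disp} and \eqref{Psi}. Write $\Psi(s)=s+\Psi_0(s)$. On $\Z^N$,
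\[
V(t,\cdot)=\tfrac12\big(\mathsf C_{me^{it|\xi|}}g'+\mathsf C_{me^{-it|\xi|}}\overline{g'}\big),
\]
where $\overline{g'}$ is the complex conjugate. Summation against $\overline{k_m(t,x-j)}$ is the operator $\mathsf C_{me^{-it|\xi|}}$. So the linear part of $\Psi$ contributes
\[
\theta\,\mathsf C_{m^2}g'+\theta\,\mathsf C_{m^2e_M}\overline{g'},\qquad e_M(\xi)=\frac1M\sum_{t=1}^Me^{-2it|\xi|}.
\]
The second term is negligible, because $e_M=O(1/M)$ on the support of $m$.

The Hermite expansion of $\Psi_0$ contains only odd orders $\ge3$. By \eqref{Psi},
\[
|\E[\Psi_0(V(z)/\sigma)\Psi_0(V(z')/\sigma)]|\le\lambda_0^4|\varrho(z-z')|^3+CR^{1-2\eta}|\varrho(z-z')|^5 .
\]
Parseval's identity bounds $\sum_x\varrho(t,x)^2$ and $\sum_x|k_m(t,x)|^2$ uniformly in $t$. Also $|\varrho(t,x)|\le C(1+|t|)^{-1/2}$ by \eqref{disp}; this is where $N\ge2$ is needed. By Young's inequality, the contribution of $\Psi_0$ has second moment at most
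\[
\frac CM\sum_{|t|\le M}\big[\lambda_0^4(1+|t|)^{-1/2}+R^{1-2\eta}(1+|t|)^{-3/2}\big]\le C(\lambda_0^4M^{-1/2}+R^{-\eta}).
\]
This proves \eqref{claim}.

Step 3. Since $\E|g'_j|^2=2(1-\theta\sigma^2)$, \eqref{claim} gives $\frac12\E|Z-Y|^2=|\Lambda|(1-\theta\sigma^2+o(1))$. Lemma \ref{lem:dual} and \eqref{hK} now yield
\[
\liminf_{R\to\infty}\frac{-\log\gamma_n(K)}{\omega_NR^N}\ge J+\theta\sigma^2-2\theta\sigma a'\ge J-\theta a'^2 .
\]
Let $\eta\to0$ to obtain (i).

(ii). Now $g$ and $g'=\mathsf C_{\sqrt p}\,g$ denote $d$ independent copies of these sequences. Fix $\eta>0$, and put $\lambda=a\sqrt{2\log R}-2$ and $\Lambda=\{|j|\le(1+\eta)R\}$. By Borell's inequality and $a>\sigma$, the probability that $|Sg'|$ exceeds $\lambda$ somewhere in a given unit cube is at most
\[
\exp(-(\lambda-C)^2/(2\sigma^2))\le R^{-1-c}.
\]
Covering $D_R$ by $O(R^{1+N})$ cubes and using (G2), we get $\P\{\sup_{D_R}|Sg'|\le\lambda\}\ge e^{-o(R^N)}$. By \eqref{speed}, $\sup_{D_R}|(S-S_\Lambda)g'|\le1$ with probability at least $1/2$, and likewise for $g$. Let $K=\{y:\sup_{D_R}|S_\Lambda y|\le\lambda+1\}$, let $n=2d|\Lambda|$, and let $\nu$ be the law of $g'|_\Lambda$. Then (G2) gives
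\[
\nu(K)\ge e^{-o(R^N)},\qquad Q(R,a)\ge\tfrac12\gamma_n(K).
\]
A Gaussian integration shows that
\[
\log\int\Big(\frac{d\nu}{d\gamma_n}\Big)^{1+\eta}d\gamma_n=d\eta\operatorname{tr}F_\eta(\mathsf T_\Lambda(p)),\qquad F_\eta(s)=-\log s-\frac{\log(1+\eta(1-s))}\eta .
\]
The function $F_\eta$ is convex on $(0,1]$. By H\"older's inequality and \eqref{Toep},
\[
\log\gamma_n(K)\ge\frac{1+\eta}\eta\log\nu(K)-d|\Lambda|\,\overline{F_\eta\circ p}.
\]
Let $R\to\infty$ and then $\eta\to0$. The mean of $F_\eta\circ p$ tends to that of $-\log p-(1-p)$, which is $J-\theta\sigma^2$.
\end{proof}

It remains to control the very low and very high frequencies of $U$. Fix a profile $\chi\ge0$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{i\in\Z}\chi(2^i\xi)^2=1$ for $\xi\ne0$. Let $X^i$ be independent copies of $X=V_{\chi\sqrt f}-V_{\chi\sqrt f}(0)$. Then, in law,
\[
U=\sum_{i\in\Z}U^i,\qquad U^i(z)=2^{i\alpha}X^i(2^{-i}z).
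\]
In the next lemma, $\|\cdot\|_R$ is either the supremum norm on $D_R$, with $w(R)=\sqrt{\log(e+R)}$, or the $L^2$ norm for the uniform probability on $D_R$, with $w(R)=1$.

\begin{lemma}\label{lem:rest}
There are $C,c>0$ such that, for every $n\ge0$ and all $R\ge R_0(n)$,
\[
\P\Big\{\Big\|\sum_{|i|>n}U^i\Big\|_R\le C2^{-cn}w(R)\Big\}\ge\exp(-C2^{-cn}R^N).
\]
\end{lemma}

\begin{proof}
By Dudley's bound, $\E\|X\|_R\le C\min\{R,w(R)\}$ for all $R>0$. Put $\eta=(1-\alpha)/4$. We first show that
\begin{equation}\label{crude}
\P\{\|X\|_R\le\eps w(R)\}\ge\exp(-C(1+R)^N\eps^{-\eta}),\qquad R>0,\ 0<\eps\le1.
\end{equation}
In the lattice representation write $X=X'+X''$, where $X'$ collects the terms with $|j|\le\rho=C_0(1+R)\eps^{-\eta/(2N)}$. For large $C_0$, \eqref{speed} gives $\|X''\|_R\le\eps/2$ with probability at least $1/2$. The field $X'$ is independent of $X''$, is a linear function of $O(\rho^N)$ standard normal variables, and satisfies $\E\|X'\|_R\le Cw(R)$. By Markov's inequality and (G3),
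\[
\P\{\|X'\|_R\le\eps w(R)/2\}\ge\tfrac12(c\eps)^{C\rho^N},
\]
and \eqref{crude} follows.

Choose $i_1$ with $2^{i_1}\asymp R^{2/(1-\alpha)}$, and note that $\|U^i\|_R=2^{i\alpha}\|X^i\|_{2^{-i}R}$. By \eqref{crude} with $\eps=2^{-i}$, the bounds $\|U^i\|_R\le2^{-i(1-\alpha)}w(R)$ hold for all $n<i\le i_1$ with probability at least
\[
\exp\Big(-C\sum_{n<i\le i_1}(1+2^{-i}R)^N2^{i\eta}\Big)\ge\exp(-C2^{-n/2}R^N-CR^{1/2}).
\]
The remaining terms are independent of these, and the sum of their expected norms is at most
\[
C\sum_{i>i_1}R\,2^{-i(1-\alpha)}+C\sum_{i<-n}2^{i\alpha}|i|^{1/2}w(R)\le C/R+C2^{-n\alpha/2}w(R).
\]
Markov's inequality completes the proof.
\end{proof}

We can now prove the main result of this section. Define
\begin{equation}\label{kappa}
q=\frac N{N+2\alpha},\qquad\theta_*=\Big(\frac{\omega_N}{(2\pi)^N}\,\frac{\pi q}{\sin\pi q}\Big)^{1+\frac N{2\alpha}},\qquad\kappa=\frac{2\alpha}N\,\omega_N\theta_* .
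\end{equation}

\begin{theorem}\label{thm:SB}
As $\eps\to0$,
\begin{equation}\label{SB}
-\log\P\Big\{\sup_D|U|\le\eps\Big\}\sim d\kappa\Big(\frac{2\log(1/\eps)}{\alpha\eps^2}\Big)^{\frac N{2\alpha}},
\end{equation}
whereas $-\log\P\{\|U\|_{L^2(D)}\le\eps\}=O(\eps^{-N/\alpha})$.
\end{theorem}

\begin{proof}
In the $L^2$ case, Lemma \ref{lem:rest} with $n=0$ and the bound $\E\|U^0\|_R\le C$ give $\P\{\|U\|_R\le C\}\ge e^{-CR^N}$. The second assertion follows by self-similarity.

For \eqref{SB}, let $m_n^2=f\sum_{|i|\le n}\chi(2^i\cdot)^2$ with $m_n\ge0$. Then $m_n$ is a profile, $m_n^2\uparrow f$, and $\sum_{|i|\le n}U^i$ has the law of $V_{m_n}-V_{m_n}(0)$. Let $J_n,\sigma_n$ correspond to $m_n$ and $\theta_*$. Since $\int_0^\infty\log(1+s^{-1/q})ds=\pi/\sin\pi q$,
\[
\frac1{(2\pi)^N}\int\log(1+\theta f)\,d\xi=\frac{\omega_N\pi}{(2\pi)^N\sin\pi q}\,\theta^q .
\]
At $\theta_*$ this function has value $\theta_*/q$ and derivative $1$. Hence $\sigma_n<1$, $\sigma_n\to1$, and $\omega_N(J_n-\theta_*)\to\kappa$.

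Let $P(R,a)=\P\{\sup_{D_R}|U|\le a\sqrt{2\log R}\}$. By (G2), adding or subtracting $V_{m_n}(0)$ costs at most $1$ in the level and a constant factor in the probability. So (G1) and Proposition \ref{prop:V}(i), with $a\downarrow1$ and then $n\to\infty$, give
\[
\limsup_{R\to\infty}R^{-N}\log P(R,1)\le-d\kappa.
\]
Likewise, Proposition \ref{prop:V}(ii) at level $1>\sigma_n$, Lemma \ref{lem:rest} and independence give, on letting $n\to\infty$,
\[
\liminf_{R\to\infty}R^{-N}\log P(R,a)\ge-d\kappa\qquad\text{for every }a>1.
\]
By self-similarity, $P(R,a)=\P\{\sup_D|U|\le\eps\}$ for $\eps=aR^{-\alpha}\sqrt{2\log R}$. Then $R^{2\alpha}\sim2a^2\log(1/\eps)/(\alpha\eps^2)$, and \eqref{SB} follows as $a\downarrow1$.
\end{proof}

\section{Regularity of the local times and lower envelopes}

We now pass from $U$ to $u$. Put
\[
u_{z,r}(y)=r^{-\alpha}(u(z+ry)-u(z)),\qquad y\in D.
\]
We treat two cases together. Either $\|\cdot\|$ is the supremum norm on $D$ and $\varphi(\ell)=\ell^{-\alpha/N}(\log\ell)^{1/2}$, or $\|\cdot\|$ is the normalized $L^2(D)$ norm and $\varphi(\ell)=\ell^{-\alpha/N}$. Independence across scales is obtained by frequency truncation, as in \cite{MR95,T95}.

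Let $A=3/\min(\alpha,1-\alpha)$, let $\ell$ be large, and suppose that $\ell\le(N+2)\log(1/r)$. Then every power of $\ell$ is negligible compared with every negative power of $r$. Take an $\ell^{-A}$-net $F$ of $D$ with $|F|\le C\ell^{A(1+N)}$ and a measurable nearest point map $\pi:D\to F$. With $\mathcal A=\{\ell^{-A}\le r|\xi|\le\ell^A\}$, define
\[
X_z(y)=u^{\mathcal A}_{z,r}(y)+\ell^{-A}\zeta_y\quad(y\in F),\qquad\mathcal N_z=\|X_z\circ\pi\|.
\]
The $\zeta_y$ are auxiliary independent standard normal vectors, drawn afresh for each center and each scale. They ensure that $\Cov X_z\ge\ell^{-2A}\,\mathrm{Id}$.

\begin{lemma}\label{lem:disc}
Fix $0<\delta<1/4$. For large $\ell$, all $z=(t,x)\in T$ and $0<\eps\le1$, the following hold.
\begin{enumerate}
\item[(i)] $\P\{|\mathcal N_z-\|u_{z,r}\||>1/\ell\}\le e^{-\ell^2}$.
\item[(ii)] $\P\{\sqrt{c_2t/2}\,\|U\|\le\eps-2/\ell\}-e^{-\ell^2}\le\P\{\mathcal N_z\le\eps\}\le\P\{\sqrt{c_1t/2}\,\|U\|\le\eps+2/\ell\}+e^{-\ell^2}$.
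\item[(iii)] For all $z'\in T$ outside a set of measure at most $r^{1+N-7\delta}$,
\[
\P\{\mathcal N_z\le\eps,\ \mathcal N_{z'}\le\eps\}\le(1+r^{\delta/2})\,\P\{\mathcal N_z\le\eps\}\,\P\{\mathcal N_{z'}\le\eps\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The field $u_{z,r}-X_z\circ\pi$ is the sum of $u_{z,r}-u_{z,r}\circ\pi$, $u^{\mathcal A^c}_{z,r}\circ\pi$ and the auxiliary noise. By \eqref{incr}, each has variance $O(\ell^{-6})$ and expected supremum $O(\ell^{-3}\sqrt{\log\ell})$. Apply Borell's inequality.

For $c\in\{c_1,c_2\}$, define $\widetilde X_c$ on $F$ by restricting the frequencies of $\sqrt{ct/2}\,U$ to $\{\ell^{-A}\le|\xi|\le\ell^A\}$ and adding $\ell^{-A}\zeta$. The same proof shows that $\|\widetilde X_c\circ\pi\|$ is within $1/\ell$ of $\sqrt{ct/2}\,\|U\|$, except with probability $e^{-\ell^2}$.

(ii). Put $h_r(\xi)=|\xi/r|^\beta h(\xi/r)\in[c_1,c_2]$. By \eqref{cov} and Lemma \ref{lem:G}(ii), the covariance of the first components of $u^{\mathcal A}_{z,r}(y)$ and $u^{\mathcal A}_{z',r}(y')$ is
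\begin{equation}\label{cross}
\frac{t\wedge t'}{2(2\pi)^N}\Re\int_{\ell^{-A}\le|\xi|\le\ell^A}e^{i\Phi((z-z')/r,\xi)}(e^{i\Phi(y,\xi)}-1)(e^{-i\Phi(y',\xi)}-1)fh_r\,d\xi+O(r^{1/3}).
\end{equation}
Here the error is $O(r^{1/2})$ times a power of $\ell$. Take $z=z'$ and compare with \eqref{U}. The error matrix has norm at most $r^{1/4}\ell^{-2A}$, so
\[
(1-r^{1/4})\Cov\widetilde X_{c_1}\le\Cov X_z\le(1+r^{1/4})\Cov\widetilde X_{c_2}.
\]
Now (ii) follows from (G1).

(iii). By \eqref{Str}, the integral in \eqref{cross}, as a function of $(z-z')/r$, has norm at most $\ell^C$ in $L^{2(N+1)/(N-1)}$. This exponent is at most $6$. By Chebyshev's inequality, all cross-covariances of $X_z$ and $X_{z'}$ are $O(r^\delta)$ for $z'$ outside a set of measure $|F|^2\ell^Cr^{1+N-6\delta}\le r^{1+N-7\delta}$. For such $z'$, the joint covariance dominates $1-\eta$ times its block diagonal part, where $\eta=C|F|\ell^{2A}r^\delta$. By (G1) and (G3), the inequality in (iii) holds with the factor $(1-\eta)^{-d|F|}\le1+r^{\delta/2}$.
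\end{proof}

\begin{proposition}\label{prop:tr}
Let $b>0$ and $z=(t,x)\in T$.
\begin{enumerate}
\item[(i)] If $\P\{\|U\|\le b\varphi(\ell)\}\le e^{-\ell}$ for all large $\ell$, then a.s.
\[
\liminf_{r\to0}\frac{\|u_{z,r}\|}{\varphi(\log\log\frac1r)}\ge b\sqrt{c_1t/2},\qquad
\liminf_{r\to0}\frac{\inf_{z'\in T}\|u_{z',r}\|}{\varphi((1+N)\log\frac1r)}\ge b\sqrt{c_1t_*/2}.
\]
\item[(ii)] If $\P\{\|U\|\le b\varphi(\ell)\}\ge e^{-\ell}$ for all large $\ell$, then a.s.
\[
\liminf_{r\to0}\frac{\|u_{z,r}\|}{\varphi(\log\log\frac1r)}\le b\sqrt{c_2t/2},\qquad
\limsup_{r\to0}\frac{\inf_{z'\in T}\|u_{z',r}\|}{\varphi((1+N)\log\frac1r)}\le b\sqrt{c_2t_*/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $1/\ell=o(\varphi(\ell))$ and $\varphi(s\ell)\sim s^{-\alpha/N}\varphi(\ell)$. Also $\|u_{z,r}\|\le(r'/r)^{N+2}\|u_{z,r'}\|$ for $r\le r'$. So in (i) and in the second part of (ii) it suffices to consider $r=\vartheta^j$, $j\ge1$, and then let $\vartheta\uparrow1$. Below, $\eta\in(0,1)$ is fixed and tends to $0$ at the end.

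(i). By Lemma \ref{lem:disc},
\[
\P\{\|u_{z,r}\|\le b\sqrt{c_1t/2}\,\varphi(\ell)-3/\ell\}\le2e^{-\ell}.
\]
Taking $\ell=(1+\eta)\log\log(1/r)$ and applying the Borel--Cantelli lemma proves the first inequality. For the second, take $\ell=(1+N+\eta)\log(1/r)$ and sum over an $r\ell^{-A}$-net of centers in $T$. The total is $O(r^\eta\ell^{A(1+N)})$, which is summable. By \eqref{incr}, the uniform modulus of continuity of $u$ is a.s.\ $O(s^\alpha\sqrt{\log(1/s)})$. Hence moving a center to the net changes $\|u_{z',r}\|$ by $o(1/\ell)$.

(ii). Take $r_j=\exp(-j^{1+\eta})$ and $\ell_j=\log j=(1+\eta)^{-1}\log\log(1/r_j)$. The corresponding annuli $\mathcal A$ are disjoint for large $j$. So the events $\{\mathcal N_z\le b\sqrt{c_2t/2}\,\varphi(\ell_j)+2/\ell_j\}$ are independent, and each has probability at least $1/(2j)$. Infinitely many of them occur a.s. Since $\sum_je^{-\ell_j^2}<\infty$, Lemma \ref{lem:disc}(i) gives the first inequality.

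For the second, set
\[
\ell=(1+N-\eta)\log(1/r),\qquad\eps=b\sqrt{c_2(t_*+\eta)/2}\,\varphi(\ell)+2/\ell,\qquad\delta=\eta/8.
\]
Choose $M=\lceil r^{-1-N}\rceil$ points $z^i$ uniformly in $T\cap\{t\le t_*+\eta\}$, independently of each other and of everything else. The events $E_i=\{\mathcal N_{z^i}\le\eps\}$ have a common probability $p_0\ge\frac12r^{1+N-\eta}$. By Lemma \ref{lem:disc}(iii),
\[
\P(E_1\cap E_2)\le(1+r^{\delta/2})p_0^2+Cp_0r^{1+N-7\delta}.
\]
By Chebyshev's inequality, the probability that no $E_i$ occurs is at most
\[
\frac1{Mp_0}+r^{\delta/2}+\frac{Cr^{1+N-7\delta}}{p_0}\le Cr^{\delta/2}.
\]
Hence $\P\{\inf_{z'\in T}\|u_{z',r}\|>\eps+1/\ell\}\le Cr^{\delta/2}+Me^{-\ell^2}$. This is summable along $r=\vartheta^j$.
\end{proof}

The next theorem sharpens \cite[Theorem 5.3]{L22} and shows that no further improvement in the rates is possible.

\begin{theorem}\label{thm:LT}
Let $N\ge2$ and $\alpha d<1+N$. There are constants $0<C_1\le C_2<\infty$ such that, for each fixed $z\in T$,
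\[
C_1\le\limsup_{r\to0}\ \sup_{v\in\R^d}\frac{L(v,I_r(z))}{r^{1+N-\alpha d}(\log\log(1/r))^{\alpha d/N}}\le C_2\quad\text{a.s.}
\]
Moreover, a.s., for all sufficiently small $r$,
\[
C_1\le\sup_{z\in T}\ \sup_{v\in\R^d}\frac{L(v,I_r(z))}{r^{1+N-\alpha d}(\log(1/r))^{\alpha d/N}}\le C_2 .
\]
\end{theorem}

\begin{proof}
For the first upper bound, apply \eqref{tail} with $r=2^{-j}$ and $n=\lceil2\log j\rceil$, and use the Borel--Cantelli lemma and monotonicity in $r$. For the second, note that each $I_r(z)$ with $z\in T$ and $r\le2^{-j}$ lies in one of $O(2^{j(1+N)})$ fixed cubes $I_{2^{1-j}}(z')$, $z'\in T$. Apply \eqref{tail} to these cubes with $n=(N+2)j$.

For the lower bounds we use the $L^2$ norm. If $\|u_{z,r}\|\le\eps$, then $|u-u(z)|\le2\eps r^\alpha$ on at least three quarters of $z+D_r\subset I_r(z)$. By the definition of $L$,
\[
\sup_vL(v,I_r(z))\ge c\,r^{1+N}(\eps r^\alpha)^{-d}.
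\]
By Theorem \ref{thm:SB}, the hypothesis of Proposition \ref{prop:tr}(ii) holds for some $b$ with $\varphi(\ell)=\ell^{-\alpha/N}$. Its two conclusions give the two lower bounds.
\end{proof}

Finally, we answer the question raised after \cite[Theorem 5.5]{L22}. Recall $\Theta_1,\Theta_2$ from \eqref{Theta} and $\kappa$ from \eqref{kappa}, and put
\[
\operatorname{osc}(z,r)=\sup_{|s-t|+|y-x|\le r}|u(s,y)-u(t,x)|,\qquad K_1=\frac{(d\kappa)^{\alpha/N}}{\sqrt N},\qquad K_2=\frac{K_1}{(1+N)^{\alpha/N}}.
\]

\begin{theorem}\label{thm:env}
Let $N\ge2$. For each fixed $z=(t,x)\in T$,
\begin{equation}\label{Chung}
K_1\sqrt{c_1t}\le\liminf_{r\to0}\frac{\operatorname{osc}(z,r)}{\Theta_1(r)}\le K_1\sqrt{c_2t}\quad\text{a.s.},
\end{equation}
and
\begin{equation}\label{MND}
K_2\sqrt{c_1t_*}\le\liminf_{r\to0}\inf_{z\in T}\frac{\operatorname{osc}(z,r)}{\Theta_2(r)}\le\limsup_{r\to0}\inf_{z\in T}\frac{\operatorname{osc}(z,r)}{\Theta_2(r)}\le K_2\sqrt{c_2t_*}\quad\text{a.s.}
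\end{equation}
For the Riesz covariance, all these inequalities are equalities. In general, the two lower limits are nonrandom. They remain nonrandom, positive and finite if $\operatorname{osc}(z,r)$ is replaced by $\sup_{I_r(z)}|u-u(z)|$.
\end{theorem}

\begin{proof}
We use the supremum norm, so that $\operatorname{osc}(z,r)=r^\alpha\|u_{z,r}\|$. By \eqref{SB},
\[
-\log\P\{\|U\|\le b\varphi(\ell)\}\sim(\sqrt2K_1/b)^{N/\alpha}\,\ell .
\]
Thus Proposition \ref{prop:tr}(i) applies for every $b<\sqrt2K_1$, and Proposition \ref{prop:tr}(ii) for every $b>\sqrt2K_1$. This proves \eqref{Chung} and \eqref{MND}. Positivity and finiteness for cubes follow from
\[
z+D_r\subset I_r(z)\subset z+D_{(1+\sqrt N)r}.
\]
By \eqref{incr}, each $u^{\{|\xi|\le n\}}$ is a.s.\ H\"older continuous near $T$ of every order less than $1$. Subtracting it therefore changes none of the lower limits. They are measurable with respect to the tail $\sigma$-field of the independent fields $u^{\{n<|\xi|\le n+1\}}$, and Kolmogorov's zero--one law applies.
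\end{proof}

\begin{remark}\label{rem:N1}\rm
For $N=1$, the rates \eqref{Lee1} and \eqref{Lee2} are sharp for every $H$ and $h$ as above. In this case $U$ is the sum of two independent fractional Brownian motions in the variables $x+t$ and $x-t$. So $\P\{\sup_D|U|\le\eps\}\ge e^{-C\eps^{-1/\alpha}}$ for small $\eps$ by \cite{MR95}. In Lemma \ref{lem:disc}(iii), Plancherel's identity in $x$ replaces \eqref{Str} and gives an exceptional set of measure at most $r^{1-7\delta}$. The proof of Proposition \ref{prop:tr}(ii) then applies to the supremum norm with $\varphi(\ell)=\ell^{-\alpha}$ and with $1+N$ replaced by $1$. This gives upper bounds matching \eqref{Lee2} and, as in Theorem \ref{thm:LT}, lower bounds matching \eqref{Lee1}.
\end{remark}

\end{document}
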